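\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of Lyons--Pemantle--Peres monotonicity\\ for high offspring laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwarzfischer recently proved that if every vertex of a Galton--Watson tree has at least four children, then the speed of the $\lambda$-biased random walk satisfies $\ell'(\lambda)<0$ for all $\lambda\in(0,m)$, where $m<\infty$ is the mean offspring. We give a short proof. The main observation is that the linearized recursion for the escape probability is a strict contraction of $L^1$ throughout the transient regime.
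\end{abstract}

\tableofcontents

\section{Introduction}

Let $\CT$ be a Galton--Watson tree with root $\rho$, whose offspring variable $Z$ takes values in $\{1,2,\dots\}$ and has mean $m\in(1,\infty)$. For $\lambda>0$, the $\lambda$-biased random walk $(\xi_k)_{k\ge0}$ on $\CT$ starts at $\rho$. From a vertex other than $\rho$ with $n$ children, it jumps to the parent with probability $\lambda/(\lambda+n)$ and to each child with probability $1/(\lambda+n)$. From $\rho$ it jumps to a uniformly chosen child. For $\lambda<m$ the walk is almost surely transient \cite{Lyo90}, and its speed
\[
\ell(\lambda):=\lim_{k\to\infty}\frac{|\xi_k|}{k}
\]
exists and is almost surely constant \cite{LPP96}. Here $|\cdot|$ is the distance to $\rho$. We give a new proof of the following result of Schwarzfischer \cite{Sch26}.

\begin{theorem}\label{thm:main}
Suppose that $Z\ge4$ almost surely and $m<\infty$. Then $\ell$ is differentiable on $(0,m)$, and $\ell'(\lambda)<0$ for every $\lambda\in(0,m)$.
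\end{theorem}

Lyons, Pemantle and Peres \cite{LPP97} conjectured that $\ell$ is monotone for every leafless law. With $m_1$ the minimal number of children, this was proved for $\lambda\le m_1/1160$ in \cite{BFS14}, and for $m_1\ge2$ and $\lambda\le m_1/(1+\sqrt{1-1/m_1})$ in \cite{SWX25}. A computer-assisted argument \cite{MK26} reaches $\lambda\le1.755$ when $Z$ is uniform on $\{2,3\}$. In contrast to these results, Theorem~\ref{thm:main} covers the whole transient regime.

The central object is the escape probability. Attach an artificial parent $\rho^*$ to $\rho$, treat $\rho$ like any other vertex, and reflect the walk at $\rho^*$. Let $X_\lambda=X_\lambda(\CT)$ be the probability, given $\CT$, that the walk started at $\rho$ never visits $\rho^*$. If $\CT_1,\dots,\CT_Z$ are the subtrees rooted at the children of $\rho$, then
\begin{equation}\label{eq:rec}
X_\lambda=\frac{S_\lambda}{\lambda+S_\lambda},\qquad S_\lambda:=\sum_{i=1}^Z X_\lambda(\CT_i).
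\end{equation}
Formal differentiation suggests that $W=-\lambda\,\partial_\lambda X_\lambda$ solves
\begin{equation}\label{eq:lin}
W=X_\lambda(1-X_\lambda)+LW,\qquad Lf:=\frac{(1-X_\lambda)^2}{\lambda}\sum_{i=1}^Z f(\CT_i).
\end{equation}
The difficulty is that the obvious bound on the norm of $L$ is $m/\lambda>1$. In \cite{SWX25}, which follows an unpublished note of A\"id\'ekon, the equation is solved tree by tree for $\lambda<m_1$. To reach $m$, \cite{Sch26} passes to an equation for measures and constructs a bilinear form for which the operator is symmetric. Differentiability is then obtained from a two-parameter version of this form, almost everywhere differentiability, subsequential weak limits and weak continuity of the solution. The form is used once more to find the sign of $\ell'$.

We show that $L$ is in fact a strict contraction of $L^1$ for all $\lambda<m$ (Lemmas~\ref{lem:key} and~\ref{lem:contraction}). Differentiability follows directly. For the sign of $\ell'$ we then need only the trivial consequence $W\ge X_\lambda(1-X_\lambda)$ of \eqref{eq:lin}. Neither the equation for measures nor the bilinear form is needed.

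Several ideas come from \cite{Sch26}: differentiating Rousselin's form of the speed formula with the value of the speed frozen, writing an exact linear equation for difference quotients, and combining the bounds \eqref{eq:U} with the correlation inequality of Lemma~\ref{lem:theta}. No result of \cite{Sch26} is assumed. Apart from transience and basic facts on electrical networks, our only input is A\"id\'ekon's formula \eqref{eq:aid}.

\paragraph{Notation.}
From now on $Z\ge4$ is the number of children of $\rho$, and all biases lie in $(0,m)$. We write $L^1$ for the space of integrable functions of $\CT$ and $\norm{\cdot}$ for its norm. For $f\in L^1$ we put $f_i=f(\CT_i)$. Given $Z$, the trees $\CT_i$ are independent copies of $\CT$. In particular they are exchangeable, and $\CT_1$ is independent of $(Z,\CT_2,\dots,\CT_Z)$. We set $Y_\lambda=X_\lambda(\CT')$, where $\CT'$ is an independent copy of $\CT$. The subscript $\lambda$ is omitted when only one bias is involved.

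\section{A formula for the derivative of the speed}\label{sec:formula}

We begin with some standard properties of $X_\lambda$; compare \cite{SWX25}.

\begin{lemma}\label{lem:basic}
The recursion \eqref{eq:rec} holds, $X_\lambda$ is nonincreasing in $\lambda$, and almost surely $0<X_\lambda<1$ and
\begin{equation}\label{eq:U}
\tfrac34\lambda\le\lambda-1+X_\lambda\le\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Give conductance $\lambda^{-n}$ to the edge joining a vertex of generation $n\ge0$ to its parent. Then $X_\lambda$ is the effective conductance from $\rho^*$ to infinity \cite[Chapter~2]{LP16}. The series and parallel laws give \eqref{eq:rec}, hence $X_\lambda<1$, and transience gives $X_\lambda>0$. By Rayleigh's principle, $X_\lambda$ is nonincreasing in $\lambda$ and is at least its value on the $4$-ary tree, which is $\max(1-\lambda/4,0)$. This gives \eqref{eq:U}.
\end{proof}

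A\"id\'ekon \cite[Theorem~1.1]{Aid14} proved that for a leafless law with $1<m<\infty$, and for $\P(Z=1)<\lambda<m$,
\begin{equation}\label{eq:aid}
\ell(\lambda)=\E\Big[\frac{(Z-\lambda)Y}{N}\Big]\Big/\,\E\Big[\frac{(Z+\lambda)Y}{N}\Big],\qquad N:=\lambda-1+Y+S .
\end{equation}
His walk lives on the tree with $\rho^*$ attached. Erasing its finitely many excursions to $\rho^*$ gives our walk, so the speeds agree.

We rewrite \eqref{eq:aid} in a form equivalent to that of Rousselin \cite{Rou18}. Put
\begin{equation}\label{eq:D}
D_\lambda(x,y):=\lambda-(1-x)(1-y)=\lambda x+(1-x)(\lambda-1+y)
\end{equation}
and $D=D_\lambda(X,Y)$. Then $\frac34\lambda\le D\le\lambda$ by \eqref{eq:U}, while \eqref{eq:rec} gives $D=(1-X)N$ and $(1-X)S=\lambda X$. Given $Z$, the variables $Y,X_1,\dots,X_Z$ are exchangeable, so
\[
\E\frac{ZY}{N}=\E\frac{S}{N}=\lambda\,\E\frac{X}{D},\qquad
\E\frac{Y}{N}=\E\frac{Y(1-X)}{D}=\E\frac{X}{D}-\E\frac{XY}{D}.
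\]
Therefore
\begin{equation}\label{eq:theta}
\ell=\frac{\theta}{2-\theta},\qquad\text{where}\quad \theta(\lambda):=\frac{\E[XY/D]}{\E[X/D]}\in(0,1).
\end{equation}
It suffices to show that $\theta$ is differentiable with $\theta'<0$.

The following inequality is the key step. It concerns $R_\lambda:=X_{\lambda,2}+\dots+X_{\lambda,Z}$, the sum $S_\lambda$ without its first term.

\begin{lemma}\label{lem:key}
For every $\lambda\in(0,m)$ we have $\displaystyle \E\Big[\frac{Z}{\lambda+2R_\lambda}\Big]\le1$.
\end{lemma}

\begin{proof}
As in \cite[Section~4.1]{Aid14}, we write \eqref{eq:rec} in the form
\[
\frac{X}{\lambda-1+X}=\frac{S}{\lambda(\lambda-1+S)} .
\]
Put $U_1=\lambda-1+X_1$, so that $\lambda-1+S=U_1+R$, and $\lambda/U_1\le2$ by \eqref{eq:U}. The left-hand side above has the law of $X_1/U_1$. Using exchangeability, and then the independence of $X_1$ and $(Z,R)$, we get
\[
\E\frac{X_1}{U_1}
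=\E\frac{ZX_1}{\lambda(U_1+R)}
=\E\Big[\frac{X_1}{U_1}\cdot\frac{Z}{\lambda+(\lambda/U_1)R}\Big]
\ge\E\Big[\frac{X_1}{U_1}\Big]\,\E\Big[\frac{Z}{\lambda+2R}\Big].
\]
Divide by $\E[X_1/U_1]\in(0,\infty)$.
\end{proof}

\begin{definition}
For $0<a\le b<m$, let $L_{a,b}$ be the positive linear operator on $L^1$ given by
\[
L_{a,b}f:=\frac{(1-X_a)(1-X_b)}{b}\sum_{i=1}^Z f_i .
\]
Thus $L_{\lambda,\lambda}$ is the operator $L$ of \eqref{eq:lin}.
\end{definition}

\begin{lemma}\label{lem:contraction}
For every $v\in(0,m)$ there is $\eta>0$ such that $\norm{L_{a,b}f}\le(1-\eta)\norm{f}$ for all $0<a\le b\le v$ and $f\in L^1$.
\end{lemma}

\begin{proof}
We have $1-X_a\le1-X_b=b/(b+S_b)$ and $S_b\ge R_b$. By exchangeability and independence,
\[
\norm{L_{a,b}f}\le\E\Big[\frac{b}{(b+S_b)^2}\sum_{i=1}^Z|f_i|\Big]
=\E\Big[\frac{Zb\,|f_1|}{(b+S_b)^2}\Big]
\le\E\Big[\frac{Zb}{(b+R_b)^2}\Big]\norm{f}.
\]
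Since $R_v\le R_b\le Z$,
\[
\frac{1}{b+2R_b}-\frac{b}{(b+R_b)^2}=\frac{R_b^2}{(b+2R_b)(b+R_b)^2}\ge\frac{R_v^2}{(v+2Z)^3}.
\]
Multiply by $Z$, take expectations and apply Lemma~\ref{lem:key}. This proves the claim with $\eta=\E[ZR_v^2/(v+2Z)^3]>0$.
\end{proof}

We can now differentiate the escape probability.

\begin{proposition}\label{prop:diff}
For every $\lambda\in(0,m)$ there is $W\in L^1$ such that $W\ge X_\lambda(1-X_\lambda)$ and
\[
\frac{X_{\lambda+h}-X_\lambda}{h}\longrightarrow-\frac{W}{\lambda}\quad\text{in }L^1\text{ as }h\to0 .
\]
\end{proposition}

\begin{proof}
Fix $v\in(\lambda,m)$ and take $\eta$ from Lemma~\ref{lem:contraction}. Write $X=X_\lambda$ and $L=L_{\lambda,\lambda}$. The series $W:=\sum_{n\ge0}L^n\big(X(1-X)\big)$ converges in $L^1$ and solves \eqref{eq:lin}. Its terms are nonnegative, so $W\ge X(1-X)$.

Let $0<a<b\le v$, with one of $a,b$ equal to $\lambda$. By \eqref{eq:rec},
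\[
X_a-X_b=\frac{(b-a)S_a+a(S_a-S_b)}{(a+S_a)(b+S_b)} .
\]
In terms of $W_{a,b}:=b(X_a-X_b)/(b-a)$, which is bounded and so lies in $L^1$, this reads
\begin{equation}\label{eq:quot}
W_{a,b}=X_a(1-X_b)+L_{a,b}W_{a,b}.
\end{equation}
Hence $\norm{W_{a,b}}\le1/\eta$, and so $X_a,X_b\to X$ in $L^1$ as $b-a\to0$. Subtracting \eqref{eq:lin} from \eqref{eq:quot} gives
\[
W_{a,b}-W=X_a(1-X_b)-X(1-X)+(L_{a,b}-L)W+L_{a,b}(W_{a,b}-W),
\]
and therefore
\[
\eta\,\norm{W_{a,b}-W}\le\norm{X_a(1-X_b)-X(1-X)}+\norm{(L_{a,b}-L)W}.
\]
The two variables on the right tend to $0$ in probability. They are dominated by $1$ and by the integrable variable $\lambda^{-1}\sum_{i=1}^ZW(\CT_i)$, respectively. Thus $W_{a,b}\to W$ in $L^1$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:formula}
The function $\theta$ is differentiable on $(0,m)$. With $U:=\lambda-1+Y$,
\begin{equation}\label{eq:formula}
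-\lambda\,\theta'(\lambda)\,\E\frac XD
=\E\,\frac{X(1-X)(1-Y)(Y-\theta)+W\big((2Y-\theta)U+\theta Y(1-Y)\big)}{D^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F(\lambda,x,y)=p(x,y)/D_\lambda(x,y)$, where $p$ is a polynomial. The points $(\lambda,X_\lambda,Y_\lambda)$ lie in the convex set
\[
\{(\lambda,x,y)\in(0,m)\times[0,1]^2:\ \lambda-1+y\ge\lambda/2\},
\]
on which $D_\lambda\ge\lambda/2$. The difference quotient of $\lambda\mapsto F(\lambda,X_\lambda,Y_\lambda)$ is the scalar product of the average of $\nabla F$ along a segment in this set with the difference quotient of $(\lambda,X_\lambda,Y_\lambda)$. As the increment tends to $0$, the first factor stays bounded and converges in probability, and the second converges in $L^1$ by Proposition~\ref{prop:diff}. So $\E F(\lambda,X_\lambda,Y_\lambda)$ is differentiable, and its derivative is given by the chain rule. Taking $p=xy$ and $p=x$ shows that $\theta$ is differentiable.

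Now fix $\lambda_0$, write $\theta$ for the constant $\theta(\lambda_0)$, and take $p=x(y-\theta)+y(x-\theta)$. By symmetry,
\[
\E F(\lambda,X_\lambda,Y_\lambda)=2\big(\theta(\lambda)-\theta\big)\,\E[X/D].
\]
At $\lambda=\lambda_0$ this vanishes and has derivative $2\theta'\,\E[X/D]$. Since $\partial_\lambda F=-F/D$ and $F$ is symmetric in $x$ and $y$, the chain rule at this point gives
\[
-2\lambda\,\theta'\,\E\frac XD=\E\frac{\lambda F}{D}+2\,\E[W\,\partial_xF].
\]
For the first term, use $\E F=0$, the identity $\lambda-D=(1-X)(1-Y)$, and symmetry:
\[
\E\frac{\lambda F}{D}=\E\frac{(\lambda-D)F}{D}=2\,\E\frac{X(1-X)(1-Y)(Y-\theta)}{D^2}.
\]
For the second, write
\[
F(\lambda,x,Y)=\frac{(2Y-\theta)x-\theta Y}{(1-Y)x+U},
\qquad\text{so that}\qquad
\partial_xF=\frac{(2Y-\theta)U+\theta Y(1-Y)}{D^2}.
\]
Together these give \eqref{eq:formula}.
\end{proof}

\section{The proof}\label{sec:proof}

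We need one bound on $\theta$. It is equivalent to the bound $\ell\le\E X/(2-\E X)$ of \cite{Sch26}.

\begin{lemma}\label{lem:theta}
For every $\lambda\in(0,m)$ we have $\theta\le\E Y$.
\end{lemma}

\begin{proof}
Given $X$, the variable $1/D$ is a nonincreasing function of $Y$. Chebyshev's association inequality gives $\E[Y/D\mid X]\le\E[Y]\,\E[1/D\mid X]$. Multiply by $X$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0\le X(1-X)\le W$ and $U+(1-Y)=\lambda$, the numerator in \eqref{eq:formula} is at least
\[
-\theta W(1-Y)+W(2Y-\theta)U=W(2YU-\theta\lambda).
\]
We compare $D=\lambda X+(1-X)U$ with
\[
d:=\lambda X+(1-X)\tfrac34\lambda,
\]
which does not depend on $Y$. We have $\frac34\lambda\le U\le\lambda$ by \eqref{eq:U}, and a term by term comparison gives
\[
d\le D\le\frac{4U}{3\lambda}\,d .
\]
Consequently
\begin{equation}\label{eq:final}
\frac{2YU-\theta\lambda}{D^2}\ge\frac{9\lambda^2Y}{8Ud^2}-\frac{\theta\lambda}{d^2}\ge\frac{\lambda}{d^2}\Big(\frac98Y-\theta\Big).
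\end{equation}
The variables $W$ and $d$ are functions of $\CT$, hence independent of $Y$. By \eqref{eq:formula} and Lemma~\ref{lem:theta},
\[
-\lambda\,\theta'(\lambda)\,\E\frac XD
\ge\E\Big[\frac{\lambda W}{d^2}\Big]\Big(\frac98\,\E Y-\theta\Big)
\ge\E\Big[\frac{\lambda W}{d^2}\Big]\frac{\E Y}{8}>0,
\]
because $W\ge X(1-X)>0$ almost surely. Thus $\theta'<0$. By \eqref{eq:theta}, $\ell$ is differentiable and $\ell'=2\theta'/(2-\theta)^2<0$.
\end{proof}

\begin{remark}
Besides $\P(Z\ge2)>0$, which ensures $\eta>0$, the offspring assumption enters only through a bound $\lambda-1+X_\lambda\ge\kappa\lambda$ for biases near the one considered. Section~\ref{sec:formula} works as soon as $\kappa\ge1/2$. In Section~\ref{sec:proof}, replacing $3/4$ by $\kappa$ turns the constant $9/8$ in \eqref{eq:final} into $2\kappa^2$, so $\kappa>1/\sqrt2$ suffices. This has two consequences for laws of finite mean.
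\begin{enumerate}
\item If $Z\ge2$, comparison with the binary tree gives $\kappa=1/2$, so $\ell$ is differentiable on $(0,m)$.
\item For any leafless law and $\lambda>1$ one may take $\kappa=1-1/\lambda$, so $\ell'(\lambda)<0$ whenever $2+\sqrt2<\lambda<m$.
\end{enumerate}
An extension of Theorem~\ref{thm:main} to $Z\ge2$ is announced without proof in \cite{Sch26}; we do not prove it here.
\end{remark}

\end{document}
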